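\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theoremx}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\p}{\mathfrak p}
\newcommand{\ff}{\mathfrak f}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\detV}{\det\nolimits_V}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\GL}{GL}
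\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator*{\Res}{Res}

\title{The density of discriminants of extensions of degree at most five\\
over global fields: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bhargava, Shankar, and Wang counting
$S_n$-extensions of degree $n\le5$ of a global field of any characteristic.
The count is reduced to dominated convergence for one adelic integral. The
case-by-case study of the cusps is replaced by a single inequality, which comes
from the connectedness of a subvariety of a flag variety.
\end{abstract}

\section{Introduction}

Field extensions of small degree correspond to orbits in prehomogeneous vector
spaces \cite{WY,BIII,BIV}, and this correspondence makes it possible to count
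them. Over $\Q$, cubic fields were counted by Davenport--Heilbronn \cite{DH},
and quartic and quintic fields by Bhargava \cite{B4,B5}. Datskovsky--Wright
\cite{DW} treated degrees $2$ and $3$ over global fields of characteristic other
than $2$ and $3$. Bhargava--Shankar--Wang \cite{BSW} then treated all degrees
$n\le5$ over all global fields. The aim of this article is a simpler proof of
their theorem.

Fix a global field $F$ and $n\in\{2,3,4,5\}$. By an \emph{$S_n$-extension} we
mean a separable field extension $L/F$ of degree $n$ whose normal closure has
group $S_n$. Write $D(L)$ for the norm of its relative discriminant. If $F$ is a
number field, put $\cX=\R_{>0}$ and let $D\preceq X$ mean $D\le X$. If $F$ is a
function field with constant field $\F_q$, put $\cX=q^{2\Z}$ and let
$D\preceq X$ mean $D=X$. We always take $X\in\cX$; we will see that
$D(L)\in\cX$ for all $L$. Set
\[
N_n(F,X)=\sum_{D(L)\preceq X}\frac1{\#\Aut(L/F)},
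\]
the sum being over isomorphism classes of $S_n$-extensions.

\begin{theoremx}\label{th1}
Let $p(k,m)$ be the number of partitions of $k$ into at most $m$ parts, and for
each finite place $\p$ of $F$ put
\[
m_\p=\sum_{k=0}^n\frac{p(k,n-k)-p(k-1,n-k+1)}{N\p^k}.
\]
\begin{itemize}
\item[\rm(a)] For a number field with $r_1$ real and $r_2$ complex places,
\[
\lim_{X\to\infty}\frac{N_n(F,X)}X=\frac12\Res_{s=1}\zeta_F(s)
\Bigl(\frac{\#\{\sigma\in S_n:\sigma^2=1\}}{n!}\Bigr)^{r_1}
\Bigl(\frac1{n!}\Bigr)^{r_2}\prod_{\p\text{ finite}}m_\p.
\]
\item[\rm(b)] For a function field of any characteristic,
\[
\lim_{m\to\infty}\frac{N_n(F,q^{2m})}{q^{2m}}
=(\log q)\Res_{s=1}\zeta_F(s)\prod_\p m_\p.
\]
\end{itemize}
\end{theoremx}

The proof also gives the refinement with local conditions,
\cite[Theorem~2]{BSW}. Let $\Sigma=(\Sigma_\p)$ assign to each place a set of
isomorphism classes of \'etale $F_\p$-algebras of degree $n$. Following
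\cite{BSW}, call $\Sigma$ \emph{acceptable} if almost every $\Sigma_\p$ contains
all unramified algebras and all products of a quadratic algebra with an
unramified one. Let $N_\Sigma(X)$ be the part of the sum $N_n(F,X)$ in which
$L\otimes F_\p\in\Sigma_\p$ for every $\p$. Define
\[
m_\p(\Sigma_\p)=\Bigl(1-\frac1{N\p}\Bigr)\sum_{K\in\Sigma_\p}
\frac{|\Disc K|_\p}{\#\Aut K}\quad(\p\text{ finite}),\qquad
m_\p(\Sigma_\p)=\sum_{K\in\Sigma_\p}\frac1{\#\Aut K}\quad(\p\text{ infinite}).
\]
Put $\kappa=\frac12\Res_{s=1}\zeta_F(s)$ for a number field, and
$\kappa=(\log q)\Res_{s=1}\zeta_F(s)$ for a function field.

\begin{theoremx}\label{th2}
For every global field $F$ and every acceptable $\Sigma$,
\[
\lim_{X\to\infty}\frac{N_\Sigma(X)}X=\kappa\prod_\p m_\p(\Sigma_\p).
\]
\end{theoremx}

\noindent\textbf{Methods.}
As in earlier proofs, we count orbits of a group $G$ on a space $V$, and the
main difficulty lies in the cusps of a fundamental domain. In \cite{BSW} the
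cusps are sorted according to which coordinates vanish. Each is then either
excluded by a reducibility criterion or bounded by a suitable choice of
exponents. For $n=5$, the criteria and the long list of exponents are taken
from \cite[Lemma~10 and Table~1]{B5}. The sequel \cite{BSW2} axiomatizes this
kind of combinatorial input.

We replace this analysis by one inequality between the weights of $V$ and the
roots of $G$ (Proposition~\ref{propcusp}). A cusp determines a Borel-stable
subspace $W\subset V$, and $W$ determines a smooth projective subscheme of the
flag scheme over $\Z$. If $W(F)$ contains a point giving an $S_n$-extension,
then this subscheme is connected over $F$, and hence over $\C$. Since $S_n$
lies in no proper parabolic subgroup of $G(\C)$, none of its projections to
Grassmannians is constant. Differentiating this statement gives the inequality.

The rest of the proof is arranged so that only limits are needed. We write the
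count as an adelic integral of Riemann sums, and the inequality supplies a
dominating function. There are no ideal classes to sum over, and we need
neither Davenport's lemma nor its function field analogue. Characteristic $2$
needs no separate proof. We obtain no error term beyond $o(X)$.

Besides textbook algebraic geometry and adelic number theory, we quote four
results: the parametrization of Gorenstein algebras of rank at most $5$,
reduction theory for $\SL_k$, the Tamagawa number of $\SL_k$, and Serre's mass
formula. Each has a counterpart among the results quoted in \cite{BSW}. We use
no counting result or estimate from \cite{B4,B5,Bsieve,BSW}.

Several ideas come from earlier work. The adelic integral is a slice of the
zeta integral of \cite{DW,Yu}, and is also a form of Bhargava's averaging
method. Yukie \cite{Yu} and Finis--Lapid \cite{FL} study the sets of weights
that can support a point of the open orbit, in order to prove convergence of
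zeta functions. Our comparison of weights with roots through the differential
of the orbit map is close to the non-negativity statement of \cite{FL}. The
subvarieties of flag varieties that we use, and their smoothness, appear in
De Concini--Lusztig--Procesi \cite{DLP}. What we add is the gain in the
inequality forced by the Galois group, in every characteristic. The space used
for $n=2$, the removal of nongeneric points by Frobenius classes, the two-step
sieve, and the Jacobian computation follow \cite{BSW,Bsieve}. The
codimension-two sieve is due to Ekedahl \cite{Ek}; see also \cite{Po}.

\medskip
Section~\ref{secprelim} collects preliminaries, and Section~\ref{secparam}
describes the parametrization. In Section~\ref{seccount} we prove the cusp
inequality and count orbits. Section~\ref{secsieve} imposes infinitely many
congruence conditions. We compute volumes in Section~\ref{secvol}, and deduce
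Theorems~\ref{th1} and~\ref{th2} in Section~\ref{secproof}.

\section{Preliminaries}\label{secprelim}

\subsection{Notations}

Let $\A$ be the ring of adeles of $F$ and $|\cdot|$ the idele norm. For finite
$\p$, let $\cO_\p$ be the valuation ring and $k_\p$ the residue field, of size
$N\p$. Choose Haar measures on the $F_\p$ so that almost every $\cO_\p$ has
volume $1$ and $\A/F$ has volume $1$. Fix a place $w$, archimedean if $F$ is a
number field. The letter $\lambda$ denotes an element of
$F_w^\times\subset\A^\times$. A \emph{region} is a relatively compact Borel set
whose boundary has measure zero.

\subsection{Lattice points}

\begin{lemma}\label{lemriemann}
Let $z_\lambda$ divide each coordinate of $\A^d$ by a fixed positive power of
$\lambda$. For every invertible affine transformation $g$ of $\A^d$ and every
region $A\subset\A^d$,
\[
\lim_{|\lambda|\to\infty}|\det(z_\lambda g)|\cdot\#(z_\lambda gF^d\cap A)=\Vol(A).
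\]
\end{lemma}

\begin{proof}
The set $gF^d$ is a coset of a lattice $\Lambda$ of covolume $|\det g|$, and
$\Lambda+F_w^d$ is dense by strong approximation. Let $O$ be an open
neighborhood of $0$ that is the product of a polydisc at $w$ and a set away
from $w$. The open sets $\Lambda+z_\lambda^{-1}O$ increase with $|\lambda|$ and
cover $\A^d$. As $\A^d/\Lambda$ is compact, they equal $\A^d$ for large
$|\lambda|$. Then $z_\lambda\Lambda$ has a fundamental domain inside $O$. Its
translates by the points being counted lie in $A+O$ and cover
$\{x:x-O\subset A\}$. The volumes of these two sets tend to $\Vol(A)$ as $O$
shrinks.
\end{proof}

Since $\A^\times/F^\times F_w^\times$ is compact, the case $d=1$ and the product
formula give the following familiar bounds. For a compact neighborhood $C$ of
$0$ in $\A$, there is $\epsilon>0$ such that, for all ideles $a$,
\begin{equation}\label{eqbox}
\#(F\cap aC)\asymp_C\max(1,|a|),\qquad
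F\cap aC=\{0\}\ \text{ if }|a|<\epsilon.
\end{equation}

\subsection{The local masses}\label{secmass}

Serre's formula \cite{Se}, valid in all characteristics, says that the sum of
$|\Disc K|_\p/\#\Aut K$ over the totally ramified separable extensions $K/F_\p$
of degree $e$ is $N\p^{1-e}$. Applied over the unramified extension of degree
$f$, it shows that fields with ramification index $e$ and residue degree $f$
contribute $N\p^{f(1-e)}/f$. Summing over all \'etale algebras, as in
\cite{Bmass}, gives
\[
\sum_K\frac{|\Disc K|_\p}{\#\Aut K}\,x^{\dim K}
=\exp\Bigl(\sum_{e,f\ge1}\frac{N\p^{f(1-e)}x^{ef}}f\Bigr)
=\prod_{e\ge1}(1-N\p^{1-e}x^e)^{-1}.
\]
The coefficient of $x^n$ is $\sum_{k=0}^{n-1}p(k,n-k)N\p^{-k}$. So
$m_\p(\Sigma_\p)=m_\p$ when $\p$ is finite and $\Sigma_\p$ contains all
algebras. At an infinite place, the full mass is the number of homomorphisms
$\mathrm{Gal}(\C/F_\p)\to S_n$ divided by $n!$.

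\section{Parametrization of extensions of degree at most five}\label{secparam}

\subsection{The spaces and their orbits}

All groups and spaces below are defined over $\Z$. For $n=3,4,5$, put
\[
\cE=\Z^{n-1},\qquad \cQ=\Z^{n(n-3)/2},\qquad
G=\{(a,b)\in\GL(\cE)\times\GL(\cQ):\det b=(\det a)^{n-3}\},
\]
and $\chi(a,b)=\det a$. For $n=2$, let $G$ be the group of maps $x\mapsto ax+b$,
with $\chi=a$. It acts by affine transformations on the space of monic
quadratic polynomials, by moving their roots. In each case
$G=H\rtimes\mathbb G_m$ with $H=\ker\chi$, and every character of $G$ over a
field is a power of $\chi$. The table gives $V$, the number $d=\dim V=\dim G$,
and a one-parameter subgroup $z_\lambda$ of $G$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|c|c|c|}\hline
n&V&d&H&z_\lambda^{-1}\\\hline
2&\{x^2+v_1x+v_2\}&2&\mathbb G_a&x\mapsto\lambda x\\
3&\Sym^3\cE\otimes\det\cE^\vee&4&\SL_2&\lambda\\
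4&\Sym^2\cE\otimes\cQ^\vee&12&\SL_3\times\SL_2&(\lambda^2,\lambda^3)\\
5&\wedge^2\cQ\otimes\cE\otimes\det\cE^\vee&40&\SL_4\times\SL_5&(\lambda^5,\lambda^8)\\\hline
\end{array}
\]
For $n\ge3$ the element $z_\lambda$ is central and acts by $\lambda^{-1}$. For
$n=2$ it sends $(v_1,v_2)$ to $(v_1/\lambda,v_2/\lambda^2)$. Always
$\chi(z_\lambda)^{-2}=\lambda^d$. Let $\detV g$ be the determinant of the linear
part of the action of $g$. Evaluating at $z_\lambda$ shows that
\begin{equation}\label{eqdet}
\detV g=\chi(g)^2\det\Ad g.
\end{equation}

For $n\ge3$, a point $v\in V$ cuts out a subscheme of
$\mathrm{Proj}(\Sym\cE)$. Its equations are a binary cubic form, two ternary
quadratic forms, or the five $4\times4$ Pfaffians of an alternating matrix of
linear forms. Let $U\subset V$ be the open subscheme over which this subscheme
is finite, and write it there as $\Spec R_v$. For $n=2$, let $U=V$ and let $R_v$
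be the algebra obtained by adjoining a root of $v$.

\begin{theorem}\label{thparam}
The construction $v\mapsto R_v$ is an isomorphism over $\Z$ from $[U/G]$ to the
stack of locally free Gorenstein algebras of rank $n$. For $n\ge3$ it identifies
$\cE$ with the dual of $R_v/\langle1\rangle$, and $\cQ$ with the module of
quadrics vanishing on $\Spec R_v$.
\end{theorem}

For $n\ge3$ this is the structure theorem of Casnati--Ekedahl \cite{CE,Ca}, in
the form proved over an arbitrary base by Landesman--Vakil--Wood
\cite[\S\S3--4]{LVW}. For $n=2$ it says that a quadratic algebra locally has a
basis $1,x$, with $x$ unique up to $x\mapsto ax+b$.

Let $\Delta(v)$ be the discriminant of $R_v$. It is a regular function on $U$
with $\Delta(gv)=\chi(g)^2\Delta(v)$. Let $V^\circ\subset U$ be the locus where
$\Delta$ is invertible, that is, where $R_v$ is \'etale. Since $G$-torsors over a
principal ideal domain are trivial, the theorem has these consequences.
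\begin{itemize}
\item[(P1)] Over a field or principal ideal domain $\cO$, every Gorenstein
algebra of rank $n$ is $R_v$ for some $v\in U(\cO)$. Isomorphisms
$R_v\to R_{v'}$ correspond bijectively to elements $g\in G(\cO)$ with $gv=v'$.
\item[(P2)] Let $v\in V^\circ(F_\p)$. The cosets $G(\cO_\p)g$ in $G(F_\p)$ with
$gv\in U(\cO_\p)$ correspond bijectively to the Gorenstein orders in $R_v$, by
$g\mapsto R_{gv}$. These orders include the maximal order.
\item[(P3)] Fix $v_0\in U(\Z)$ with $R_{v_0}=\Z^n$. Its stabilizer is the
constant group $S_n$, and $g\mapsto gv_0$ is an $S_n$-torsor $G\to V^\circ$. The
fiber over $v$ is the scheme of isomorphisms from the split algebra to $R_v$.
\end{itemize}

Let $Y\subset V$ be the complement of the set of $v\in U$ for which $\Spec R_v$
has at least $n-1$ geometric points. It is $G$-stable. It is closed, because
the number of geometric points in a finite flat family is lower semicontinuous.
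We give it the reduced structure. For $n=2$ it is empty.

\begin{lemma}\label{lemgeom}
\begin{itemize}
\item[\rm(a)] For $v\in V^\circ$, the map $\Lie G\to V$, $\xi\mapsto\xi v$, has
determinant $\pm\Delta(v)$ with respect to integral bases.
\item[\rm(b)] Over every field $k$, the subscheme $Y_k$ has codimension at least
$2$ in $V_k$.
\item[\rm(c)] For $n\ge3$, the stabilizer $S_n$ of $v_0$ lies in no proper
parabolic subgroup of $G(\C)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By \eqref{eqdet}, the determinant transforms under $G$ by $\chi^2$, as does
$\Delta$. At $v_0$ both are units of $\Z$, since the orbit map is \'etale by (P3).

(b) We may assume $k$ algebraically closed. As $G$ is connected, a component of
$Y_k$ of codimension one would be defined by a polynomial $f$ transforming by a
character $\chi^j$. Then $f^2/\Delta^j$ is a nonzero constant, as $V_k^\circ$ is
a dense orbit. At a point of $U(k)$ with algebra $k[x]/(x^2)\times k^{n-2}$, we
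have $\Delta=0$ and $f\ne0$. Hence $j=0$ and $f$ is constant, a contradiction.

(c) We must show that $S_n$ preserves no proper nonzero subspace of $\cE_\C$ or
$\cQ_\C$. The first is the standard representation $(\C^n/\C)^\vee$. Let
$n\ge4$. The $n$ points of $\Spec R_{v_0}$ are lines in $\C^n/\C$ stable under
the subgroups $S_{n-1}$, so they are spanned by the coordinate vectors. Thus
$\cQ_\C$ is the kernel of an equivariant evaluation map $\Sym^2\cE_\C\to\C^n$.
Now $\Sym^2\cE_\C$ is the sum of $\C^n$ and the irreducible representation with
partition $(n-2,2)$. The latter lies in the kernel and has dimension
$n(n-3)/2$, so it equals $\cQ_\C$.
\end{proof}

\subsection{The Tamagawa measure}

Let $\omega$ generate the right-invariant top forms on $G$ over $\Z$. Give
$G(F_\p)$ the measure $|\omega|_\p$, multiplied by $(1-N\p^{-1})^{-1}$ when $\p$
is finite. The product is a right Haar measure $dg$ on $G(\A)$. Put
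\[
\|g\|=|\chi(g)|^{-2},\qquad G_X=\{g\in G(\A):\|g\|=X\}.
\]
The map $\|\cdot\|$ has image $\cX$. Give $\cX$ the measure $dX/X$ for a number
field and counting measure for a function field, and disintegrate $dg$ into
measures on the fibers $G_X$. Right translations preserve these measures. Left
translation by $g$ multiplies them by $|\det\Ad g|$, which is $1$ unless $n=2$.

The groups $\SL_k$ and $\mathbb G_a$ have Tamagawa number $1$ over every global
field \cite{We1}. So the volume of $G_1/G(F)$ is that of the group of idele
classes of norm one. By the residue formula for $\zeta_F$
\cite[Chapter~VII]{We2}, this is $\kappa$; the factor $\frac12$ for number fields
comes from the exponent in $\|g\|$. Translating on the left and using
\eqref{eqdet}, we get
\begin{equation}\label{eqtam}
\Vol(G_X/G(F))=\kappa X\,|\detV g|\qquad\text{for any }g\in G_X.
\end{equation}

\section{Counting orbits over global fields}\label{seccount}

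Call $v\in V(F)$ \emph{generic} if $v\in V^\circ(F)$ and $R_v$ is an
$S_n$-extension. For a Borel set $A\subset V(\A)$, define
\[
I(A;X)=\int_{G_X/G(F)}\#\bigl(gV(F)^\gen\cap A\bigr)\,dg.
\]
This section is devoted to the following count.

\begin{theorem}\label{thcount}
If $A$ is a region, then $I(A;X)=O(X)$ for $X\ge1$, and
$I(A;X)/X\to\kappa\Vol(A)$ as $X\to\infty$.
\end{theorem}

\subsection{Averaging}

Every $X\ge1$ in $\cX$ can be written as $|\lambda|^dX_0$, with $|\lambda|\ge1$
and $X_0$ in a fixed finite subset of $\cX$. We may therefore fix $X_0$. Let
$\nu$ be the measure on $\cF=G_{X_0}/G(F)$, rescaled to have total mass $1$.
Left translation by $z_\lambda$ identifies $\cF$ with $G_X/G(F)$, so
\eqref{eqtam} gives
\begin{equation}\label{eqavg}
I(A;X)=\kappa X\int_\cF\theta_A(z_\lambda g)\,d\nu(g),\qquad
\theta_A(g):=|\detV g|\cdot\#\bigl(gV(F)^\gen\cap A\bigr).
\end{equation}
We will show that the integrand is bounded by an integrable function
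independent of $\lambda$, and that it tends pointwise to $\Vol(A)$.

\subsection{Reduction theory}

In this subsection and the next, $n\ge3$. Let $B$ be the upper triangular
subgroup of $G$, with unipotent radical $B_u$, and let $T$ be the diagonal torus
of $H$. Let $2\rho$ be the sum of the positive roots. For a dominant
cocharacter $\mu$ of $T$, let $|\mu|$ be the maximum of
$\langle\beta,\mu\rangle$ over the simple roots $\beta$. Fix
$\varpi\in F_w^\times$ with $Q:=|\varpi|^{-1}>1$, and put $t_\mu=\mu(\varpi)$.

\begin{lemma}\label{lemred}
There is a compact set $C\subset G_{X_0}$ such that the images $\cF_\mu$ of the
sets $Ct_\mu$, for $\mu$ dominant, cover $\cF$. Moreover
$\nu(\cF_\mu)\ll Q^{-\langle2\rho,\mu\rangle}$.
\end{lemma}

\begin{proof}
Reduction theory for $\SL_k$ over a global field \cite{Sp} provides a compact
set $C_1$ and a constant $c_1$ such that $H(\A)$ is the union of the sets
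$C_1tB_u(\A)H(F)$, where $t\in T(\A)$ satisfies $|\beta(t)|\le c_1$ for all
simple $\beta$. Since $\A^\times/F^\times\varpi^\Z$ is compact, after enlarging
$C_1$ we may take $t=t_\mu$ with $\mu$ dominant. We may also replace $B_u(\A)$
by a compact set, as $B_u(\A)/B_u(F)$ is compact. The conjugates of this set by
the $t_\mu$ stay bounded, so they can be absorbed in $C_1$. The first claim
follows because $G_{X_0}/H(\A)G(F)$ is compact.

Let $C_2\subset B_u(\A)$ consist of the elements whose entries above the
diagonal lie in a fixed compact neighborhood of $0$. By \eqref{eqbox}, the set
$B_u(F)\cap t_\mu^{-1}C_2t_\mu$ has $\gg Q^{\langle2\rho,\mu\rangle}$ elements.
Each point of $\cF_\mu$ has at least that many preimages in $CC_2t_\mu$, and the
volume of this set does not depend on $\mu$.
\end{proof}

\subsection{Generic elements in the cusp}

Let $\alpha_1,\dots,\alpha_d$ be the weights of $T$ on the monomial basis of
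$V$. They sum to zero. Given a dominant $\mu$ and a real number $r$, put
\[
e_i=r+\langle\alpha_i,\mu\rangle,\qquad
W=\{v\in V:v_i=0\text{ whenever }e_i<0\},\qquad
Z=\{g\in G:gv_0\in W\}.
\]
Both $W$ and $Z$ are schemes over $\Z$. Since $\mu$ is dominant, $W$ is
$B$-stable. Hence $Z$ is stable under $B$ on the left and under $S_n$ on the
right.

\begin{lemma}\label{lemconn}
If $W(F)$ contains a generic element, then $Z_\C$ is smooth, nonempty, and
connected.
\end{lemma}

\begin{proof}
By (P3), $Z$ is an $S_n$-torsor over the open subscheme $W\cap V^\circ$ of $W$,
so it is smooth over $\Z$. The base $(W\cap V^\circ)_F$ is connected. The fiber
over a generic $v\in W(F)$ is the spectrum of the normal closure of $R_v$, which
is also connected. Thus $Z_F$ is connected.

The quotient $B\backslash Z$ is a closed subscheme of the flag scheme
$B\backslash G$, and $Z\to B\backslash Z$ is a Zariski locally trivial
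$B$-bundle. So $B\backslash Z$ is smooth and projective over $\Z$. Its Stein
factorization maps it, with geometrically connected fibers, onto a finite
\'etale $\Z$-scheme \cite[Expos\'e~X, Proposition~1.2]{SGA}. By Minkowski's
theorem, that scheme is a disjoint union of copies of $\Spec\Z$. There is
exactly one copy, because $Z_F$ is nonempty and connected. Hence
$(B\backslash Z)_\C$ is nonempty and connected, and so is $Z_\C$.
\end{proof}

\begin{proposition}\label{propcusp}
If $W(F)$ contains a generic element, then
\[
\sum_{e_i<0}|e_i|\le\langle2\rho,\mu\rangle-|\mu|.
\]
\end{proposition}

\begin{proof}
We work over $\C$. Choose a simple root $\beta_0$ with
$\langle\beta_0,\mu\rangle=|\mu|$. Let $P\supset B$ be the corresponding maximal
parabolic subgroup. The roots missing from $\Lie P$ are the $-\gamma$ with
$\gamma$ positive and involving $\beta_0$.

The map $Z\to P\backslash G$ is not constant. Otherwise, for $g\in Z$, the
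inclusion $gS_n\subset Z$ would give $gS_ng^{-1}\subset P$, contrary to
Lemma~\ref{lemgeom}(c). By Lemma~\ref{lemconn}, its differential is therefore
nonzero at some $g\in Z$. Put $v=gv_0\in W$. The tangent space of $Z$ at $g$ is
$\{\xi g:\xi\in\Lie G,\ \xi v\in W\}$, so there is $\xi\notin\Lie P$ with
$\xi v\in W$.

Let $\xi_{-\beta}$, for $\beta>0$, be the negative root vectors. Since
$(\Lie G)v=V$ and $(\Lie B)v\subset W$, the vectors $\xi_{-\beta}v$ span $V/W$.
The condition $\xi v\in W$ is a linear relation among them. It has a nonzero
coefficient at some root $\gamma$ involving $\beta_0$. So the vectors
$\xi_{-\beta}v$ with $\beta\ne\gamma$ still span $V/W$.

Write these vectors in the coordinates of $V/W$, which are indexed by the $i$
with $e_i<0$. Choose a nonzero term of a nonzero maximal minor. It assigns to
these indices distinct positive roots $\beta_i\ne\gamma$ such that the $i$th
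coordinate of $\xi_{-\beta_i}v$ is nonzero. Then $v$ has a nonzero coordinate of
weight $\alpha_i+\beta_i$. As $v\in W$, this forces
$e_i+\langle\beta_i,\mu\rangle\ge0$. Therefore
\[
\sum_{e_i<0}|e_i|\le\sum_{e_i<0}\langle\beta_i,\mu\rangle
\le\langle2\rho-\gamma,\mu\rangle\le\langle2\rho,\mu\rangle-|\mu|.\qedhere
\]
\end{proof}

\subsection{The dominating function}

\begin{proposition}\label{propdom}
For relatively compact $A$, there is an integrable function $\Psi$ on $\cF$ with
$\theta_A(z_\lambda g)\le\Psi(g)$ for all $g$ and all $|\lambda|\ge1$.
\end{proposition}

\begin{proof}
Suppose $n\ge3$ and $g\in Ct_\mu$. If $z_\lambda gv\in A$, then
$t_\mu v\in\lambda C^{-1}A$. Hence
$v_i\in\lambda\varpi^{-\langle\alpha_i,\mu\rangle}C_0$ for a compact neighborhood
$C_0$ of $0$ in $\A$ depending only on $C$ and $A$. Take $\epsilon$ as in
\eqref{eqbox} for $C_0$, and define $r$ by $Q^r=|\lambda|/\epsilon$. Then $v_i=0$
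when $e_i<0$, so $v\in W(F)$. When $e_i\ge0$ there are $O(Q^{e_i})$ choices for
$v_i$. Also $|\detV(z_\lambda g)|\asymp Q^{-dr}=Q^{-\sum e_i}$. Either
$\theta_A(z_\lambda g)=0$ or Proposition~\ref{propcusp} applies, and in the
second case
\[
\theta_A(z_\lambda g)\ll Q^{\sum_{e_i<0}|e_i|}\le Q^{\langle2\rho,\mu\rangle-|\mu|}.
\]
We may thus take for $\Psi$ a constant multiple of
$\sum_\mu Q^{\langle2\rho,\mu\rangle-|\mu|}\mathbf 1_{\cF_\mu}$. By
Lemma~\ref{lemred}, its integral is $\ll\sum_\mu Q^{-|\mu|}<\infty$.

If $n=2$, then $\cF$ is compact. The sets $z_\lambda gV(F)$ are then cosets of
lattices having fundamental domains in one compact set $C'$, so
$\theta_A(z_\lambda g)\le\Vol(\overline A+C')$.
\end{proof}

\subsection{The main term}

\begin{proposition}\label{proplimit}
For every region $A$ and every $g\in G(\A)$, we have
$\theta_A(z_\lambda g)\to\Vol(A)$ as $|\lambda|\to\infty$.
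\end{proposition}

\begin{proof}
By Lemma~\ref{lemriemann}, it suffices to show that nongeneric points contribute
$0$ in the limit. For a conjugacy class $\tau$ of $S_n$, let $V_{\p,\tau}$ be the
set of $x\in V^\circ(\cO_\p)$ whose algebra has Frobenius class $\tau$. It is the
preimage of an orbit in $V(k_\p)$ of size at least $\#G(k_\p)/n!$. So it is open,
and has volume at least $1/(2\cdot n!)$ for almost all $\p$. Consequently
\[
\mathcal N=\bigcup_\tau\{x\in V(\A):x_\p\notin V_{\p,\tau}\text{ for all finite }\p\}
\]
is closed and has measure zero. A proper subgroup of $S_n$ misses some conjugacy
class, so $\mathcal N$ contains $G(\A)v$ for every nongeneric $v\in V(F)$. Now
apply Lemma~\ref{lemriemann} to the region $\overline A\cap\mathcal N$.
\end{proof}

Theorem~\ref{thcount} follows from \eqref{eqavg} and Propositions~\ref{propdom}
and~\ref{proplimit} by dominated convergence.

\section{Congruence conditions and a codimension-two sieve}\label{secsieve}

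Let $S$ be a finite set of places containing $w$ and the infinite places. Let
$A$ be a region all of whose points are integral outside $S$, and put
\[
A^\flat=\{x\in A:x_\p\bmod\p\notin Y(k_\p)\text{ for all }\p\notin S\}.
\]

\begin{theorem}\label{thsieve}
We have $\#Y(k_\p)\ll N\p^{d-2}$, and $I(A^\flat;X)/X\to\kappa\Vol(A^\flat)$ as
$X\to\infty$.
\end{theorem}

\begin{proof}
We may assume $n\ge3$, since otherwise $Y$ is empty. By Lemma~\ref{lemgeom}(b)
and Noether normalization, there are $F$-linear coordinates $x_1,\dots,x_d$ on
$V$ such that the projection of $Y_F$ to the first $d-2$ coordinates is finite.
So the ideal of $Y_F$ contains a polynomial $f_1(x_1,\dots,x_{d-1})$ monic in
$x_{d-1}$, and a polynomial $f_2(x_1,\dots,x_d)$ monic in $x_d$. For almost all
$\p$, their reductions vanish on $Y(k_\p)$. This proves the first claim.

As $\theta_{A^\flat}\le\theta_A$, dominated convergence reduces the second claim
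to showing that $\theta_{A^\flat}(z_\lambda g)\to\Vol(A^\flat)$ for fixed $g$.
Let $A_M$ be the region obtained from $A$ by imposing only the conditions with
$N\p\le M$. Then $\Vol(A_M)\to\Vol(A^\flat)$, and Proposition~\ref{proplimit}
applies to $A_M$. It therefore suffices to prove, for large $M$ and
$|\lambda|>M$, that
\begin{equation}\label{eqtail}
\#\{v\in V(F):z_\lambda gv\in A_M\setminus A^\flat\}
\ll|\lambda|^d\sum_{N\p>M}N\p^{-2}+|\lambda|^{d-1},
\end{equation}
with a constant independent of $M$ and $\lambda$.

For large $M$ we have $(z_\lambda g)_\p\in G(\cO_\p)$ whenever $N\p>M$. So each
$v$ counted in \eqref{eqtail} satisfies $f_1(v)\equiv f_2(v)\equiv0\pmod\p$ for
some $\p$ with $N\p>M$. Its coordinates lie in $J=F\cap\lambda C$, for a fixed
compact neighborhood $C=\prod C_\p$ of $0$ with $C_\p=\cO_\p$ for almost all
$\p$. By \eqref{eqbox}, $\#J\ll|\lambda|$. Applying \eqref{eqbox} to differences
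shows that each residue class modulo $\p$ contains $O(1+|\lambda|/N\p)$ elements
of $J$.

Suppose $M<N\p\le|\lambda|$. Given $x_1,\dots,x_{d-2}$, the two congruences leave
$O(|\lambda|/N\p)$ choices for each of $x_{d-1}$ and $x_d$. These primes account
for the first term of \eqref{eqtail}.

It remains to treat $N\p>|\lambda|$. There are $O(|\lambda|^{d-1})$ points of
$J^d$ with $f_1=0$. Fix instead $x_1,\dots,x_{d-1}$ with $f_1\ne0$. By the product
formula, the norms of the primes $\p$ with $N\p>M$ dividing this value have
product $O(|\lambda|^{\deg f_1})$. So only $O(1)$ of them have $N\p>|\lambda|$.
For each of these, the congruence $f_2\equiv0$ leaves $O(1)$ choices of $x_d$.
This gives the second term.
\end{proof}

\section{Computing the product of local volumes}\label{secvol}

Fix an acceptable $\Sigma$. By additivity, in proving Theorem~\ref{th2} we may
assume that $\Sigma_\p$ is a single algebra at each infinite place. We now
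choose the regions to which the preceding results will be applied.

For finite $\p$, let $\Omega_\p$ be the set of $x\in U(\cO_\p)$ for which $R_x$
is the maximal order of an algebra $K\in\Sigma_\p$. By (P1), each $K$
contributes one $G(\cO_\p)$-orbit, with stabilizer $\Aut K$. By
Lemma~\ref{lemgeom}(a), the Jacobian of the orbit map has absolute value
$|\Disc K|_\p$. Hence
\begin{equation}\label{eqvolp}
\Vol(\Omega_\p)=m_\p(\Sigma_\p)\Vol(G(\cO_\p)).
\end{equation}
All $G(\cO_\p)$-orbits in $V^\circ(F_\p)$ are open. So the boundary of
$\Omega_\p$ misses $V^\circ(F_\p)$ and has measure zero, even when $\Sigma_\p$ is
infinite.

Suppose $F$ is a number field, and put $F_\infty=F\otimes\R$. Choose
$v_\infty\in V^\circ(F_\infty)$ giving the prescribed algebras, scaled so that
$|\Delta(v_\infty)|=1$. For $n=2$, choose it with no linear term. Its finite
stabilizer $\Gamma$ then commutes with $z_\lambda$ for every $n$. Let $C_\infty$
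be a small closed ball about the identity in $G(F_\infty)\cap G_1$, and put
\[
\cK_\infty=C_\infty\,\Gamma\,\{z_\lambda:\lambda\in\R,\ \lambda\ge1\},\qquad
\Omega_\infty=\cK_\infty v_\infty.
\]
The set $\Omega_\infty$ is bounded. The orbit map of $v_\infty$ is a covering of
degree $\#\Gamma$ of an open and closed subset of $V^\circ(F_\infty)$, and
$\cK_\infty=\cK_\infty\Gamma$ is the full preimage of $\Omega_\infty$. So
$\Omega_\infty$ is a region, and Lemma~\ref{lemgeom}(a) gives
\begin{equation}\label{eqvolinf}
\Vol(\Omega_\infty)=\prod_{\p\mid\infty}m_\p(\Sigma_\p)
\int_{\cK_\infty}\|g\|^{-1}\,dg.
\end{equation}
For a function field, all factors indexed by $\infty$ are omitted below.

Put $\cK=\cK_\infty\times\prod_{\p\text{ finite}}G(\cO_\p)$ and
$\eta=\Vol(\cK\cap G_1)$, so that $0<\eta<\infty$. The slice $\cK\cap G_X$ is a
right translate of $\cK\cap G_1$ if $1\preceq X$, and is empty otherwise. Thus
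$\int_\cK\|g\|^{-1}dg=\eta$, and for every $g\in G(\A)$,
\begin{equation}\label{eqslice}
\Vol(\cK g\cap G_X)=
\begin{cases}\eta&\text{if }\|g\|\preceq X,\\0&\text{otherwise.}\end{cases}
\end{equation}

Let $S$ be a finite set containing $w$, the infinite places, and the exceptional
places in the definition of acceptability. Define the region
\[
A_S=\Omega_\infty\times\prod_{\p\in S\text{ finite}}\Omega_\p\times
\prod_{\p\notin S}V(\cO_\p).
\]
By Theorem~\ref{thsieve},
$\Vol(A_S^\flat)=\Vol(A_S)\prod_{\p\notin S}(1-O(N\p^{-2}))$. Multiplying
\eqref{eqvolp} and \eqref{eqvolinf}, we conclude that, as $S$ increases to the
set of all places,
\begin{equation}\label{eqvol}
\lim_S\Vol(A_S)=\lim_S\Vol(A_S^\flat)=\eta\prod_\p m_\p(\Sigma_\p).
\end{equation}

\section{Proof of the main theorems}\label{secproof}

We first compare the integrals with the number of fields. Let $\ff$ run over
the finite formal products $\prod_{\p\notin S}\p^{j_\p}$ with $j_\p\ge0$, and let
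$s(\ff)$ be the number of primes dividing $\ff$.

\begin{proposition}\label{propcompare}
We have
\[
\eta N_\Sigma(X)\le I(A_S;X),\qquad
I(A_S^\flat;X)\le\eta\sum_\ff10^{s(\ff)}N_\Sigma(X/N\ff^2).
\]
\end{proposition}

\begin{proof}
By (P1), $V(F)^\gen$ consists of one orbit $G(F)v_L$ for each $S_n$-extension
$L$, with stabilizer $\Aut(L/F)$. Unfolding the integral gives
\begin{equation}\label{equnfold}
I(A;X)=\sum_L\frac{\Vol\{g\in G_X:gv_L\in A\}}{\#\Aut(L/F)}.
\end{equation}
By the product formula, $\|g\|=|\Delta(gv_L)|^{-1}$ for all $g\in G(\A)$.

Suppose $L$ satisfies $\Sigma$. By (P1) and (P2), there is $g\in G(\A)$ such that
$gv_L$ equals $v_\infty$ at infinity and gives the maximal order at each finite
place. Then $\|g\|=D(L)$ and $\cK gv_L\subset A_S$. The first inequality follows
from \eqref{eqslice} and \eqref{equnfold}.

For the second, let $\p\notin S$. Consider an order $R$ in $K=L\otimes F_\p$
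whose reduction has at least $n-1$ geometric points. Either $R$ is \'etale, or
its reduction has a unique double point, necessarily rational. In the latter
case Hensel's lemma gives $R=R_2\times R'$, with $R_2$ of rank $2$ and $R'$
\'etale. In both cases $K\in\Sigma_\p$, by acceptability. There are at most
$\binom n2\le10$ quadratic factors $K_2$ of $K$, and the only order of index
$N\p^j$ in $\cO_{K_2}$ is $\cO_\p+\p^j\cO_{K_2}$. So for each $j\ge1$, at most
$10$ such orders $R$ have index $N\p^j$ in $\cO_K$, and no other index greater
than $1$ occurs.

It follows that $\{g\in G(\A):gv_L\in A_S^\flat\}$ is empty unless $L$ satisfies
$\Sigma$. By (P2), it is a union of sets $\cK g$, indexed by families
$(R_\p)_{\p\notin S}$ of such orders, almost all maximal. At most $10^{s(\ff)}$
families have indices given by $\ff$, and for these $\|g\|=D(L)N\ff^2$. Now apply
\eqref{eqslice} and \eqref{equnfold} again.
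\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
Theorem~\ref{thcount} and the first inequality of Proposition~\ref{propcompare}
give
\[
\limsup_{X\to\infty}\frac{N_\Sigma(X)}X\le\frac\kappa\eta\Vol(A_S).
\]
Applied to one fixed $S$, they also give a constant $c$ with $N_\Sigma(X)\le cX$
for all $X\in\cX$, since $N_\Sigma(X)=0$ for $X<1$. Use this bound on the terms
$\ff\ne1$ of the second inequality. By Theorem~\ref{thsieve},
\[
\liminf_{X\to\infty}\frac{N_\Sigma(X)}X\ge\frac\kappa\eta\Vol(A_S^\flat)
-c\biggl(\prod_{\p\notin S}\Bigl(1+\frac{10}{N\p^2-1}\Bigr)-1\biggr).
\]
As $S$ increases, the last term tends to $0$. By \eqref{eqvol}, both bounds tend
to $\kappa\prod_\p m_\p(\Sigma_\p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
Apply Theorem~\ref{th2} with every $\Sigma_\p$ consisting of all \'etale algebras
of degree $n$, and insert the masses computed in \S\ref{secmass}.
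\end{proof}

\begin{thebibliography}{99}

\bibitem{BIII} M.~Bhargava, Higher composition laws III: The parametrization of
quartic rings, \emph{Ann.\ of Math.} \textbf{159} (2004), 1329--1360.

\bibitem{BIV} M.~Bhargava, Higher composition laws IV: The parametrization of
quintic rings, \emph{Ann.\ of Math.} \textbf{167} (2008), 53--94.

\bibitem{B4} M.~Bhargava, The density of discriminants of quartic rings and
fields, \emph{Ann.\ of Math.} \textbf{162} (2005), 1031--1063.

\bibitem{B5} M.~Bhargava, The density of discriminants of quintic rings and
fields, \emph{Ann.\ of Math.} \textbf{172} (2010), 1559--1591.

\bibitem{Bmass} M.~Bhargava, Mass formulae for extensions of local fields, and
conjectures on the density of number field discriminants,
\emph{Int.\ Math.\ Res.\ Not.} (2007), no.~17.

\bibitem{Bsieve} M.~Bhargava, The geometric sieve and the density of squarefree
values of invariant polynomials, arXiv:1402.0031.

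\bibitem{BSW} M.~Bhargava, A.~Shankar, and X.~Wang, Geometry-of-numbers methods
over global fields I: Prehomogeneous vector spaces, arXiv:1512.03035.

\bibitem{BSW2} M.~Bhargava, A.~Shankar, and X.~Wang, Geometry-of-numbers methods
over global fields II: Coregular representations, arXiv:2604.16978.

\bibitem{Ca} G.~Casnati, Covers of algebraic varieties II: Covers of degree 5
and construction of surfaces, \emph{J.\ Algebraic Geom.} \textbf{5} (1996),
461--477.

\bibitem{CE} G.~Casnati and T.~Ekedahl, Covers of algebraic varieties I: A
general structure theorem, covers of degree 3, 4 and Enriques surfaces,
\emph{J.\ Algebraic Geom.} \textbf{5} (1996), 439--460.

\bibitem{DW} B.~Datskovsky and D.~J.~Wright, Density of discriminants of cubic
extensions, \emph{J.\ Reine Angew.\ Math.} \textbf{386} (1988), 116--138.

\bibitem{DH} H.~Davenport and H.~Heilbronn, On the density of discriminants of
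cubic fields II, \emph{Proc.\ Roy.\ Soc.\ London Ser.~A} \textbf{322} (1971),
405--420.

\bibitem{DLP} C.~De Concini, G.~Lusztig, and C.~Procesi, Homology of the zero-set
of a nilpotent vector field on a flag manifold, \emph{J.\ Amer.\ Math.\ Soc.}
\textbf{1} (1988), 15--34.

\bibitem{Ek} T.~Ekedahl, An infinite version of the Chinese remainder theorem,
\emph{Comment.\ Math.\ Univ.\ St.\ Paul.} \textbf{40} (1991), 53--59.

\bibitem{FL} T.~Finis and E.~Lapid, On the convergence of zeta functions of
prehomogeneous vector spaces, arXiv:2405.04153.

\bibitem{SGA} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental
(SGA~1)}, Lecture Notes in Math.\ \textbf{224}, Springer, 1971.

\bibitem{LVW} A.~Landesman, R.~Vakil, and M.~M.~Wood, Low degree Hurwitz stacks
in the Grothendieck ring, \emph{Compos.\ Math.} \textbf{160} (2024); corrected
version, arXiv:2203.01840.

\bibitem{Po} B.~Poonen, Squarefree values of multivariable polynomials,
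\emph{Duke Math.\ J.} \textbf{118} (2003), 353--373.

\bibitem{Se} J.-P.~Serre, Une ``formule de masse'' pour les extensions totalement
ramifi\'ees de degr\'e donn\'e d'un corps local,
\emph{C.\ R.\ Acad.\ Sci.\ Paris S\'er.~A-B} \textbf{286} (1978), A1031--A1036.

\bibitem{Sp} T.~A.~Springer, Reduction theory over global fields,
\emph{Proc.\ Indian Acad.\ Sci.\ Math.\ Sci.} \textbf{104} (1994), 207--216.

\bibitem{We1} A.~Weil, \emph{Adeles and algebraic groups}, Birkh\"auser, 1982.

\bibitem{We2} A.~Weil, \emph{Basic number theory}, third edition, Springer, 1974.

\bibitem{WY} D.~J.~Wright and A.~Yukie, Prehomogeneous vector spaces and field
extensions, \emph{Invent.\ Math.} \textbf{110} (1992), 283--314.

\bibitem{Yu} A.~Yukie, \emph{Shintani zeta functions}, London Math.\ Soc.\
Lecture Note Ser.\ \textbf{183}, Cambridge University Press, 1993.

\end{thebibliography}
\end{document}
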